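\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{ques}{Question}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\DeclareMathOperator{\ord}{ord}
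\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\subjclass[2020]{14E30, 14D06, 14J32, 14B05}

\begin{abstract}
The canonical bundle formula equips the base of a $K$-trivial fibration with a generalized pair, whose moduli part is semi-ample by a theorem of Bakker, Filipazzi, Mauri and Tsimerman. We prove the converse: every generalized lc pair with semi-ample moduli part comes from a fibration whose total space carries no boundary. In particular, every klt adjoint line bundle pulls back to the canonical bundle of a variety with Gorenstein canonical singularities. We then determine which graded rings are canonical rings of smooth projective varieties. The answer is up to Veronese subrings in general, and it is exact in Kodaira dimension one.
\end{abstract}

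\title[A converse to the canonical bundle formula]{A converse to the canonical bundle formula and the realization of canonical rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Pairs enter the classification of smooth varieties through the canonical bundle formula, which goes back to Kodaira \cite{Kod63} and took its present form in \cite{Kaw98}, \cite{FM00}, \cite{Amb04} and \cite{Amb05}. Let $f \colon X \to Y$ be a surjective morphism with connected fibers between normal projective varieties, and suppose that $X$ is lc and $K_{X} \sim_{\QQ, f} 0$. The formula reads
$$ K_{X} \sim_{\QQ} f^{*}(K_{Y} + B + \bM_{Y}), $$
where $(Y, B, \bM)$ is a generalized pair in the sense of \cite{BZ16}. The discriminant $B$ records log canonical thresholds of fibers, and the moduli part $\bM$ is a Hodge bundle. The following restrictions on the output are known.
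\begin{enumerate}
    \item If $X$ is klt, then $K_{Y} + B + \bM_{Y} \sim_{\QQ} K_{Y} + \Delta$ for a klt pair $(Y, \Delta)$: \cite{Amb05}, after \cite{Nak88}.
    \item The canonical ring of a smooth projective variety with $\kappa \geq 0$ shares a Veronese subring with the log canonical ring of a klt pair of general type: \cite{FM00}.
    \item The moduli part is $b$-semi-ample. This was conjectured in \cite{PS09}, and it was proved in \cite{BFMT25} by compactifying images of period maps.
\end{enumerate}
These results pass from varieties to pairs, and they leave open the opposite direction.

\begin{ques} \label{ques:pairs}
    Which generalized pairs are produced by the canonical bundle formula from a variety without boundary?
\end{ques}

\begin{ques} \label{ques:rings}
    Which graded rings are canonical rings of smooth projective varieties?
\end{ques}

For elliptic surfaces, the possible discriminants are listed in Kodaira's table. In any fixed dimension, the coefficients of $B$ lie in a DCC set by \cite{HMX14}. We show that, once the dimension of $X$ is left free, semi-ampleness is the only restriction in Question \ref{ques:pairs}.

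\begin{theo} \label{theo:converse}
    Let $(Y, B, \bM)$ be a projective generalized lc pair with rational coefficients, and put $D = K_{Y} + B + \bM_{Y}$. The following are equivalent.
    \begin{enumerate}
        \item $\bM$ is $b$-semi-ample.
        \item There is an algebraic fiber space $f \colon X \to Y$, with $X$ lc and $K_{X} \sim_{\QQ} f^{*}D$, whose canonical bundle formula gives $(Y, B, \bM)$ (see Definition \ref{defi:realize}).
    \end{enumerate}
    When these conditions hold, $f$ can be chosen to satisfy both of the following.
    \begin{enumerate}
        \item[(a)] If $(Y, B, \bM)$ is generalized klt, then $X$ is klt.
        \item[(b)] If $D \sim_{\QQ} L$ for a given Cartier divisor $L$, then $K_{X} \sim f^{*}L$.
    \end{enumerate}
\end{theo}

A klt variety with Cartier canonical divisor has canonical singularities. Hence (a) and (b) together identify klt adjoint line bundles with canonical bundles.

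\begin{coro} \label{coro:adjoint}
    Let $L$ be a Cartier divisor on a normal projective variety $Y$. There is an algebraic fiber space $f \colon X \to Y$ such that $X$ has Gorenstein canonical singularities and $K_{X} \sim f^{*}L$ if and only if $L \sim_{\QQ} K_{Y} + \Delta$ for some klt pair $(Y, \Delta)$. In that case the general fiber can be taken to be a smooth Fermat hypersurface with trivial canonical bundle.
\end{coro}

For $L = 0$, this says that the bases of fibrations on canonical varieties with trivial canonical bundle are exactly the varieties underlying klt Calabi-Yau pairs. For ample $L$, it answers Question \ref{ques:rings} up to Veronese subrings. By a {\it canonical ring} we always mean a graded ring isomorphic to $\bigoplus_{m \geq 0} H^{0}(X, mK_{X})$ for a smooth projective variety $X$. We write $R^{(k)} = \bigoplus_{m \geq 0} R_{km}$, with $R_{km}$ placed in degree $m$.

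\begin{theo} \label{theo:veronese}
    Let $R \neq \CC$ be a finitely generated normal graded domain with $R_{0} = \CC$. The following are equivalent.
    \begin{enumerate}
        \item $\Proj R$ is of klt type.
        \item $R^{(k)}$ is a canonical ring for some $k > 0$.
        \item $R^{(k)}$ is a canonical ring for all sufficiently divisible $k > 0$.
    \end{enumerate}
\end{theo}

Thus every projective variety of klt type is the canonical model of a smooth variety, whereas canonical models of varieties of general type have canonical singularities.

Passing to a Veronese subring forgets most of the plurigenera, and it takes more work to realize a ring with its given grading. Recall that a two-dimensional ring $R$ as above has the form
\begin{equation} \label{eq:demazure}
    R = \bigoplus_{m \geq 0} H^{0}(C, \lfloor mD \rfloor)\, \tau^{m}, \qquad \deg \tau = b,
\end{equation}
where $C$ is a smooth projective curve, $D$ is a $\QQ$-divisor of positive degree, and $b$ is the greatest common divisor of the degrees occurring in $R$ (\cite{Dem88}). Let $q_{p}$ be the denominator of the coefficient of $p \in C$ in $D$.

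\begin{theo} \label{theo:exact}
    The following hold.
    \begin{enumerate}
        \item The ring \eqref{eq:demazure} is a canonical ring if and only if the $\QQ$-divisor
        $$ \frac{1}{b} D - K_{C} - \sum_{p \in C} \Big( 1 - \frac{1}{q_{p}} \Big) p $$
        has positive degree or is $\QQ$-linearly trivial.
        \item For arbitrary positive integers $a_{0}, \ldots, a_{n}$, the polynomial ring $\CC[x_{0}, \ldots, x_{n}]$ with $\deg x_{i} = a_{i}$ is a canonical ring.
    \end{enumerate}
\end{theo}

The first part classifies the canonical rings, and hence the sequences of plurigenera, of all smooth projective varieties of Kodaira dimension one. By the second part, every submonoid of $\ZZ_{\geq 0}$ equals $\{ m : P_{m}(X) \neq 0 \}$ for some smooth projective variety $X$.

Finally, one may ask whether $X$ can always be taken canonical in Theorem \ref{theo:converse} (a). It cannot, and the obstruction does not depend on the dimension of $X$.

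\begin{theo} \label{theo:gap}
    Let $n \geq 1$, let $H \subset \PP^{n}$ be a hyperplane, and let $d \in \QQ$. There is an algebraic fiber space $f \colon X \to \PP^{n}$ such that $X$ has canonical singularities and $K_{X} \sim_{\QQ} f^{*}(K_{\PP^{n}} + dH)$ if and only if $d = 0$ or $d \geq 1$.
\end{theo}

The main construction trades a boundary $\Delta$ for the family of hypersurfaces
$$ y_{1}^{N} + \cdots + y_{N-1}^{N} = \varphi\, w^{N}, $$
where $\varphi$ is an equation of $N\Delta$. The usual cyclic cover exhibits an adjoint bundle as one summand of the direct image of a canonical bundle (\cite{EV92}), and the additional variables remove the other summands. Up to birational equivalence, this family is a diagonal quotient of the product of the cyclic cover and a Fermat hypersurface. Such quotients are classical. They appear in the inductive structure of Fermat varieties \cite{SK79}, in the Borcea-Voisin construction \cite{Bor97}, \cite{Voi93}, and in \cite{HS99} and \cite{Roh09}, where they are used to build particular Calabi-Yau varieties. Over a smooth base, the singularities of the family are governed by the Thom-Sebastiani formula for log canonical thresholds \cite[\S 8]{Kol97}. We compute the whole discriminant $b$-divisor of the family over a singular base. For Theorems \ref{theo:exact} and \ref{theo:gap}, we take fiber products of such families over a stack, with enough factors to make the coarse space canonical.

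\section{Preliminaries}

\subsection{The canonical bundle formula} We work over $\CC$. It is convenient to express the discriminant in terms of valuations, because we will compose fibrations.

{\bf Notation and terminology.}
\begin{enumerate}
    \item By an {\it algebraic fiber space} we mean a morphism $f \colon X \to Y$ of normal projective varieties with $f_{*}\cO_{X} = \cO_{Y}$.

    \item A {\it sub-pair} $(X, \Theta)$ consists of a normal variety and a $\QQ$-divisor such that $K_{X} + \Theta$ is $\QQ$-Cartier. It is a {\it pair} if $\Theta \geq 0$. A variety is {\it of klt type} if it underlies a klt pair. For singularities we follow \cite{KM98}.

    \item A {\it divisorial valuation} of $\CC(X)$ is a valuation $v = c \cdot \ord_{E}$, where $c \in \QQ_{>0}$ and $E$ is a prime divisor on a normal birational model of $X$. If $v$ has a center on $X$, then $A_{X, \Theta}(v)$ denotes $c$ times the log discrepancy of $E$. The restriction of a divisorial valuation to a subfield containing $\CC$ is trivial or divisorial (\cite[Lemma 4.1]{BHJ17}).

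    \item A {\it generalized pair} $(Y, B, \bM)$ consists of a normal projective variety $Y$, a $\QQ$-divisor $B \geq 0$, and a $b$-divisor $\bM$ which descends to a nef $\QQ$-divisor on some model, such that $K_{Y} + B + \bM_{Y}$ is $\QQ$-Cartier. For a model $\pi \colon Y' \to Y$, we define $B'$ by
    $$ K_{Y'} + B' + \bM_{Y'} = \pi^{*}(K_{Y} + B + \bM_{Y}), $$
    and we put $A_{Y, B, \bM}(c \cdot \ord_{E}) = c(1 - \operatorname{coeff}_{E} B')$ for a prime divisor $E \subset Y'$. The generalized pair is {\it generalized lc} (resp. {\it generalized klt}) if this function is nonnegative (resp. positive). We call $\bM$ {\it $b$-semi-ample} if it descends to a semi-ample $\QQ$-divisor on some model.
\end{enumerate}

Let $f \colon X \to Y$ be a projective morphism of normal quasi-projective varieties with $f_{*}\cO_{X} = \cO_{Y}$. Let $(X, \Theta)$ be a sub-pair which is sub-lc over the generic point of $Y$, and suppose that $K_{X} + \Theta \sim_{\QQ} f^{*}D$. For a divisorial valuation $u$ with a center on $Y$, we put
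$$ A_{f}(u) = \inf \{ A_{X, \Theta}(v) : v \text{ is divisorial and } v|_{\CC(Y)} = u \}. $$
If $E$ is a prime divisor on a model $\pi \colon Y' \to Y$, then $A_{f}(\ord_{E})$ is the log canonical threshold of the pull-back of $E$ over the generic point of $E$, computed on a crepant model of $(X, \Theta)$ that maps to $Y'$. The discriminant and the moduli part therefore have traces
$$ B_{Y'} = \sum_{E} \big( 1 - A_{f}(\ord_{E}) \big) E \qquad \text{and} \qquad M_{Y'} = \pi^{*}D - K_{Y'} - B_{Y'}. $$

\begin{defi} \label{defi:realize}
    We say that the canonical bundle formula of $f \colon (X, \Theta) \to Y$ {\it gives} the generalized pair $(Y, B, \bM)$ if $K_{X} + \Theta \sim_{\QQ} f^{*}(K_{Y} + B + \bM_{Y})$ and $A_{f} = A_{Y, B, \bM}$. Equivalently, $B_{Y'} = B'$ and $M_{Y'} = \bM_{Y'}$ on every model $Y'$, for the choice $D = K_{Y} + B + \bM_{Y}$.
\end{defi}

\begin{rema} \label{rema:formal}
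    Two properties follow directly from the definition of $A_{f}$.
    \begin{enumerate}
        \item Let $g \colon X \to V$ and $p \colon (V, \Gamma) \to Y$ be as above, with $K_{X} \sim_{\QQ} g^{*}(K_{V} + \Gamma)$ and $A_{g} = A_{V, \Gamma}$. Then $A_{p \circ g} = A_{p}$.
        \item If a pair $(X, \Theta)$ is klt over the generic point of $Y$ and $A_{f} \geq 0$ (resp. $A_{f} > 0$), then $(X, \Theta)$ is lc (resp. klt).
    \end{enumerate}
\end{rema}

\begin{rema} \label{rema:forms}
    Let $\theta$ be a nonzero rational $m$-canonical form on $X$. For $v = c \cdot \ord_{E}$ we put $A_{\theta}(v) = c(1 + \frac{1}{m}\ord_{E}\theta)$. For any sub-pair $(X, \Theta)$, we then have
    $$ A_{X, \Theta}(v) = A_{\theta}(v) - v\big( \tfrac{1}{m}\dv_{X}\theta + \Theta \big). $$
    By the Hurwitz formula, $A_{\theta}(v)$ does not change if we pull $\theta$ back to a finite extension of $\CC(X)$ and replace $v$ by any valuation extending it.
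\end{rema}

We use the following results for the necessity of our conditions. Here $\mathbf{A}(X, \Theta)$ is the discrepancy $b$-divisor.

\begin{theo} \label{theo:known}
    Let $f \colon X \to Y$ be an algebraic fiber space, and let $(X, \Theta)$ be a sub-pair with $K_{X} + \Theta \sim_{\QQ} f^{*}D$.
    \begin{enumerate}
        \item \cite[Theorem 1.5]{BFMT25} If $(X, \Theta)$ is an lc pair, then the moduli part is $b$-semi-ample.
        \item \cite[Theorem 0.2]{Amb05} If $(X, \Theta)$ is a klt pair, then $D \sim_{\QQ} K_{Y} + \Delta$ for a klt pair $(Y, \Delta)$.
        \item \cite[Theorem 0.1]{Amb04} If $Y$ is a curve, $(X, \Theta)$ is sub-klt, and $f_{*}\cO_{X}(\lceil \mathbf{A}(X, \Theta) \rceil)$ has rank one, then $M_{Y}$ is semi-ample.
    \end{enumerate}
\end{theo}

\subsection{Smooth stacks} \label{subsec:stacks}
In Sections \ref{sec:exact} and \ref{sec:gap}, a {\it stack} is a smooth, connected and proper Deligne-Mumford stack with projective coarse space. The generic stabilizer may be nontrivial, and finite \'etale covers are understood to be representable. We call a line bundle on a stack {\it semi-ample} if some positive power is the pull-back of a globally generated line bundle on the coarse space. On a one-dimensional stack, this holds for torsion line bundles and for line bundles of positive degree.

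We write $\cP(a_{0}, \ldots, a_{n}) = [(\CC^{n+1} \setminus 0)/\CC^{*}]$ for the weighted projective stack. Its canonical bundle is $\cO(-\sum a_{i})$, and $\bigoplus_{m \geq 0} H^{0}(\cO(m))$ is the weighted polynomial ring. Its stabilizers have order at most $\max a_{i}$ and act faithfully on $\cO(1)$. It is simply connected when $n \geq 1$.

An {\it orbifold curve} is a one-dimensional stack with trivial generic stabilizer. We recall how these are uniformized.

\begin{theo}[see \cite{BN06}] \label{theo:uniformization}
    Let $\cC$ be an orbifold curve. If $\deg \omega_{\cC} \geq 0$, then $\cC$ has a finite \'etale cover by a smooth projective curve of genus at least one. If $\deg \omega_{\cC} < 0$, then $\cC$ has a finite \'etale Galois cover by $\cP(a, a')$ for some coprime integers $a \geq a' \geq 1$.
\end{theo}

\section{Proof of Theorem \ref{theo:converse}}
We first turn the moduli part into a boundary on $Y \times \PP^{1}$, and then we remove the boundary. From now on, $N \geq 4$ is an integer and
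$$ P(y) = y_{1}^{N} + \cdots + y_{N-1}^{N}. $$

\begin{proof}[Proof of Theorem \ref{theo:converse}]
    The implication from (2) to (1) is Theorem \ref{theo:known} (1). Assume (1). Lemma \ref{lemm:moduli} below provides a pair on $Y \times \PP^{1}$, klt over the generic point of $Y$, whose canonical bundle formula gives $(Y, B, \bM)$. By Remark \ref{rema:formal} (2), this pair is lc, and it is klt in case (a). Let $(V, \Gamma)$ be a $\QQ$-factorial dlt modification of it (\cite[Theorem 3.1]{KK10}). In case (a) we take a small $\QQ$-factorialization (\cite[Corollary 1.4.3]{BCHM10}). The modification is crepant, so the canonical bundle formula of $p \colon (V, \Gamma) \to Y$ also gives $(Y, B, \bM)$.

    In case (b), the Weil divisor $S = p^{*}L - K_{V}$ satisfies $S \sim_{\QQ} \Gamma$. We choose $N \geq 4$ and $\varphi \in \CC(V)^{*}$ with $\dv \varphi + NS = N\Gamma$, and we let $g \colon X \to V$ be the morphism of Lemma \ref{lemm:fermat}. Then $K_{X} \sim g^{*}p^{*}L$. Outside case (b), we let $g \colon X \to V$ be the morphism of Lemma \ref{lemm:quotient}.

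    In either case, $K_{X} \sim_{\QQ} g^{*}(K_{V} + \Gamma)$, we have $A_{g} = A_{V, \Gamma}$, and $X$ is klt over the generic point of $V$. By Remark \ref{rema:formal}, the variety $X$ is lc, it is klt in case (a), and $f = p \circ g$ satisfies $A_{f} = A_{p} = A_{Y, B, \bM}$.
\end{proof}

\begin{lemm} \label{lemm:moduli}
    Let $(Y, B, \bM)$ be a generalized pair such that $\bM$ is $b$-semi-ample. Then there is a pair $(Y \times \PP^{1}, \Gamma)$, klt over the generic point of $Y$, such that the canonical bundle formula of the projection to $Y$ gives $(Y, B, \bM)$.
\end{lemm}

\begin{proof}
    Put $n = \dim Y$, and denote all first projections by $p$. Let $Y' \to Y$ be a resolution on which $\bM$ descends to a semi-ample divisor. Choose $k \geq n + 2$ such that $k\bM_{Y'}$ is Cartier and base point free, and choose sections $\sigma_{0}, \ldots, \sigma_{n}$ of it without common zeros.

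    Among binary forms of degree $2k$, those with a root of multiplicity at least $k$ form a cone of codimension $k - 1 \geq n + 1$. Hence there are linearly independent forms $\psi_{0}, \ldots, \psi_{n}$ of degree $2k$ whose span meets this cone only at the origin. We put
    $$ T = \Big\{ \sum_{i} \sigma_{i}\psi_{i} = 0 \Big\} \subset Y' \times \PP^{1}, \qquad \Gamma' = p^{*}B' + \frac{1}{k}T. $$
    The pair $(\PP^{1}, \frac{1}{k}T_{y})$ is klt for every $y \in Y'$. Moreover,
    $$ K_{Y' \times \PP^{1}} + \Gamma' \sim_{\QQ} p^{*}(K_{Y'} + B' + \bM_{Y'}), $$
    and the right hand side is pulled back from $Y$. So $(Y' \times \PP^{1}, \Gamma')$ is the crepant pull-back of $(Y \times \PP^{1}, \Gamma)$, where $\Gamma$ is the push-forward of $\Gamma'$. Since $B \geq 0$, we have $\Gamma \geq 0$.

    Let $E$ be a prime divisor over $Y$. If we replace $Y'$ by a higher smooth model and pull back the $\sigma_{i}$, then $\Gamma'$ is replaced by its crepant pull-back, because $\bM$ descends to $Y'$. We may therefore assume that $E \subset Y'$. Over the generic point of $E$, the pair $(E \times \PP^{1}, \frac{1}{k}T|_{E \times \PP^{1}})$ is klt, so $(Y' \times \PP^{1}, p^{*}E + \frac{1}{k}T)$ is plt there by inversion of adjunction (\cite[Theorem 5.50]{KM98}). Hence $A_{p}(\ord_{E}) = 1 - \operatorname{coeff}_{E} B'$, as required.
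\end{proof}

\begin{lemm} \label{lemm:fermat}
    Let $(V, \Gamma)$ be a quasi-projective pair. Let $S$ be a $\QQ$-Cartier Weil divisor on $V$, and let $\varphi \in \CC(V)^{*}$ satisfy $\dv \varphi + NS = N\Gamma$. Consider
    $$ g \colon X = \Proj_{V} \Big( \bigoplus_{j \geq 0} \cO_{V}(jS)\, w^{j} \Big)[y_{1}, \ldots, y_{N-1}] \Big/ \big( P(y) - \varphi w^{N} \big) \longrightarrow V, $$
    where $w$ and the $y_{i}$ have degree one. Then
    \begin{enumerate}
        \item $X$ is a normal variety, and $g$ is projective and equidimensional with connected fibers. The general fiber is the Fermat hypersurface $W = \{ P(y) = z^{N} \} \subset \PP^{N-1}$.
        \item $K_{X} \sim g^{*}(K_{V} + S)$.
        \item $A_{g} = A_{V, \Gamma}$.
    \end{enumerate}
\end{lemm}

\begin{proof}
    (1) Since $\Gamma \geq 0$, the function $\varphi$ is a section of $\cO_{V}(NS)$, so the definition makes sense. Since $S$ is $\QQ$-Cartier, $T = \Spec_{V} \bigoplus \cO_{V}(jS)w^{j}$ is a normal variety which is finite over the total space of a line bundle on $V$. The affine cone over $X$ is the fiber product of
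    $$ \varphi w^{N} \colon T \to \mathbb{A}^{1} \qquad \text{and} \qquad P \colon \mathbb{A}^{N-1} \to \mathbb{A}^{1}. $$
    The morphism $P$ is flat, and its fibers are normal and irreducible because $N - 1 \geq 3$. Hence the cone is a normal variety whose fibers over $V$ have dimension $N - 1$. It follows that $X$ is a normal variety and that $g$ is equidimensional. The generic fiber is the smooth hypersurface $\{ P(y) = \varphi w^{N} \}$ over $\CC(V)$. It is geometrically connected and $V$ is normal, so $g_{*}\cO_{X} = \cO_{V}$.

    (2) Fix a rational top form $\eta$ on $V$ and take $K_{V} = \dv \eta$. Let $\Omega_{(y, w)}$ be the standard generator of $\omega_{\PP^{N-1}}(N)$ in the coordinates $(y, w)$, and let $\rho$ be the residue of $\Omega_{(y, w)}/(P(y) - \varphi w^{N})$ on the generic fiber. We claim that
    \begin{equation} \label{eq:divisor}
        \dv_{X}(\eta \wedge \rho) = g^{*}(K_{V} + S).
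    \end{equation}
    As $g$ is equidimensional, it suffices to check this over smooth open subsets $U \subset V$ on which $S = \dv s$ is principal. Put $w_{0} = w/s$. Over $U$, the variety $X$ is the hypersurface $\{ P(y) = \varphi s^{N} w_{0}^{N} \}$ in $U \times \PP^{N-1}$. By adjunction, the residue formed with $\Omega_{(y, w_{0})}$ generates its relative dualizing sheaf. Since $\Omega_{(y, w)} = s\, \Omega_{(y, w_{0})}$ as relative forms, \eqref{eq:divisor} follows.

    (3) Let $V'$ be a variety with function field $\CC(V)(\varphi^{1/N})$. The substitution $z = \varphi^{1/N} w$ makes $\CC(V' \times W)$ a finite extension of $\CC(X)$. It identifies $\varphi^{1/N}\rho$ with a nowhere vanishing top form $\omega$ on $W$. Hence
    $$ (\eta \wedge \rho)^{\otimes N} = \theta \boxtimes \omega^{\otimes N}, \qquad \text{where } \theta = \varphi^{-1}\eta^{\otimes N}. $$
    We have $\frac{1}{N}\dv_{V}\theta + \Gamma = K_{V} + S$. Let $u$ be a divisorial valuation with a center on $V$, and let $v$ be a divisorial valuation of $\CC(X)$ which restricts to $u$. Remark \ref{rema:forms} and \eqref{eq:divisor} give
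    $$ A_{X}(v) = A_{\eta \wedge \rho}(v) - u(K_{V} + S), \qquad A_{V, \Gamma}(u) = A_{\theta}(u) - u(K_{V} + S). $$
    Extend $v$ to a valuation $v'$ of $\CC(V' \times W)$, and let $u'$ be the restriction of $v'$ to $\CC(V')$. We can choose $V'$ smooth and such that $u' = c \cdot \ord_{E}$ for a smooth divisor $E \subset V'$. The center of $v'$ on $V' \times W$ dominates $E$. By Remark \ref{rema:forms} again,
    $$ A_{X}(v) - A_{V, \Gamma}(u) = A_{\theta \boxtimes \omega^{\otimes N}}(v') - A_{\theta}(u') = A_{V' \times W}(v') - c = A_{V' \times W,\, E \times W}(v'). $$
    The last number is nonnegative, since $(V' \times W, E \times W)$ is log smooth. Hence $A_{g}(u) \geq A_{V, \Gamma}(u)$. Conversely, given $u$, choose an extension $c \cdot \ord_{E}$ of $u$ to $\CC(V')$, and let $v$ be the restriction of $v' = c \cdot \ord_{E \times W}$ to $\CC(X)$. For this $v$ the last number is zero.
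\end{proof}

In general, $\Gamma$ is not $\QQ$-linearly equivalent to a Weil divisor. The local families then glue only up to roots of unity, and we have to pass to a quotient. We use two factors so that the quotient map has no branch divisor.

\begin{lemm} \label{lemm:quotient}
    Let $(V, \Gamma)$ be a projective $\QQ$-factorial pair. Then there is an algebraic fiber space $g \colon X \to V$ such that $K_{X} \sim_{\QQ} g^{*}(K_{V} + \Gamma)$, the generic fiber has quotient singularities, and $A_{g} = A_{V, \Gamma}$.
\end{lemm}

\begin{proof}
    Choose $N \geq 4$ such that $\frac{N}{2}\Gamma$ is Cartier, and let $U \subset V$ be an open subset on which it has an equation $\varphi$. Let $g_{1} \colon X_{1} \to U$ be given by Lemma \ref{lemm:fermat} for the pair $(U, \frac{1}{2}\Gamma)$, with $S = 0$. Applying the lemma again, to $(X_{1}, \frac{1}{2}g_{1}^{*}\Gamma)$, we obtain the normal variety
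    $$ X_{2} = X_{1} \times_{U} X_{1} = \{ P(y) = \varphi w^{N},\ P(y') = \varphi {w'}^{N} \} \subset U \times \PP^{N-1} \times \PP^{N-1}. $$
    By Lemma \ref{lemm:fermat} (3) and Remark \ref{rema:formal} (1), the projection $g_{2} \colon X_{2} \to U$ satisfies
    $$ A_{g_{2}}(u) = A_{V, \Gamma/2}(u) - \tfrac{1}{2}u(\Gamma) = A_{V, \Gamma}(u). $$

    Let $\mu_{N}$ act on $X_{2}$ by scaling $w$ and $w'$ simultaneously. A fixed point of a nontrivial element satisfies $w = 0$ or $y = 0$, and also $w' = 0$ or $y' = 0$. So the fixed loci have codimension at least two in each fiber, and $X_{2} \to X_{2}/\mu_{N}$ is \'etale in codimension one.

    The quotient is the relative $\Proj$ of the algebra of invariant forms of bidegrees $(j, j)$. If $\varphi$ is multiplied by a unit $\varepsilon$, the two algebras are identified by scaling $w$ and $w'$ by $\varepsilon^{-1/N}$. On invariant monomials this involves only integral powers of $\varepsilon$. Hence the quotients glue to an algebraic fiber space $g \colon X \to V$.

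    With $\eta$ and $\rho$ as in the previous proof, and $\rho'$ the corresponding form on the second factor, the $N$-canonical form $\varphi^{2}(\eta \wedge \rho \wedge \rho')^{\otimes N}$ is invariant and does not depend on the choice of $\varphi$. By \eqref{eq:divisor}, its divisor on $X_{2}$ is $N g_{2}^{*}(K_{V} + \Gamma)$. Its divisor on $X$ is therefore $N g^{*}(K_{V} + \Gamma)$. Finally, Remark \ref{rema:forms} shows that $A_{g} = A_{g_{2}}$ over $U$.
\end{proof}

\section{Proofs of Corollary \ref{coro:adjoint} and Theorem \ref{theo:veronese}}

\begin{proof}[Proof of Corollary \ref{coro:adjoint}]
    The condition is necessary by Theorem \ref{theo:known} (2). Conversely, let $p \colon (V, \Gamma) \to (Y, \Delta)$ be a small $\QQ$-factorialization, and apply Lemma \ref{lemm:fermat} with $S = p^{*}L - K_{V}$. We obtain $f \colon X \to Y$ with $K_{X} \sim f^{*}L$, whose general fiber is the Fermat hypersurface of degree $N$ in $\PP^{N-1}$. By Remark \ref{rema:formal} (2), $X$ is klt, and in particular Cohen-Macaulay. Since $K_{X}$ is Cartier, $X$ is Gorenstein and its log discrepancies are positive integers. Thus $X$ is canonical.
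\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:veronese}]
    Put $Y = \Proj R$. Clearly (3) implies (2). Assume (2). By \cite[Theorem 5.2]{FM00}, the ring $R$ shares a Veronese subring with the log canonical ring of a klt pair of general type. So $Y$ is the log canonical model of that pair, which exists and is a klt pair by \cite[Theorem 1.2]{BCHM10}. This gives (1).

    Assume (1), and let $(Y, \Delta)$ be klt. For sufficiently divisible $k$, we have $R^{(k)} = \bigoplus_{m} H^{0}(Y, mL)$ for a Cartier divisor $L$ such that $L - K_{Y} - \Delta$ is ample. By adding to $\Delta$ a general effective $\QQ$-divisor in this ample class, we get a klt pair $(Y, \Delta')$ with $L \sim_{\QQ} K_{Y} + \Delta'$. Let $X$ be given by Corollary \ref{coro:adjoint}, and let $\widetilde{X}$ be a resolution of $X$. Since $X$ is canonical,
    $$ \bigoplus_{m \geq 0} H^{0}(\widetilde{X}, mK_{\widetilde{X}}) = \bigoplus_{m \geq 0} H^{0}(X, mK_{X}) \simeq \bigoplus_{m \geq 0} H^{0}(Y, mL) = R^{(k)}. $$
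    This proves (3).
\end{proof}

\begin{rema}
    It follows that every singularity of klt type occurs on the canonical model of a smooth projective variety. Indeed, let $(U, \Delta)$ be an affine klt pair, and let $\overline{U}$ be a normal projective closure. On a log resolution of $\overline{U}$, take the strict transform of $\Delta$ together with all exceptional divisors, the latter with coefficient $1 - \varepsilon$. For small $\varepsilon > 0$, the log canonical model of this pair over $\overline{U}$ is a projective klt pair containing $(U, \Delta)$ as an open subset.
\end{rema}

\section{Proof of Theorem \ref{theo:exact}} \label{sec:exact}
We write each ring as the section ring of a line bundle on a stack, and then we apply Lemma \ref{lemm:stack}, which is stated and proved at the end of this section.

\begin{proof}[Proof of Theorem \ref{theo:exact}]
    We begin with (2). Take $\cY = \cY' = \cP(a_{0}, \ldots, a_{n})$, $\cA = \cO$, $\cH = \cO(1)$, $q = \max a_{i}$ and $r = 1 + \sum a_{i}$. Then $r \geq q + n$ and $\cK = \cO(1)$, so Lemma \ref{lemm:stack} applies.

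    We next prove that the condition in (1) is necessary. Let $R$ be the canonical ring of a smooth projective variety $X$. After blowing up, we may assume that the Iitaka fibration is a morphism $f \colon X \to C$. The element $\tau$ is a rational $b$-canonical form on $X$. The horizontal part of $\dv \tau$ is effective, because some $\psi\tau^{m}$ with $\psi \in \CC(C)^{*}$ and $m > 0$ is regular. Hence a form $\psi\tau^{m}$ is regular if and only if it is regular along every component of every fiber. Comparing with \eqref{eq:demazure}, we get
    $$ \operatorname{coeff}_{p} D = \min_{E \subset f^{-1}(p)} \frac{\ord_{E}\tau}{\ord_{E} f^{*}p}. $$
    Thus $\dv \tau = f^{*}D + bZ$, where $Z \geq 0$ and each fiber $f^{-1}(p)$ has a component $E_{p}$ that does not appear in $Z$. The multiplicity of $E_{p}$ in $f^{*}p$ is divisible by $q_{p}$, since $\ord_{E_{p}}\tau$ is an integer.

    The sub-pair $(X, -Z)$ is sub-klt, and $K_{X} - Z \sim_{\QQ} f^{*}(\frac{1}{b}D)$. On a general fiber $F$ of any smooth model over $X$, the discrepancy $b$-divisor restricts to an effective divisor which is $\QQ$-linearly equivalent to $K_{F}$. As $\kappa(F) = 0$, the rank condition in Theorem \ref{theo:known} (3) holds. We conclude that
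    $$ \frac{1}{b}D = K_{C} + B_{C} + M_{C} $$
    with $M_{C}$ semi-ample. The divisor $E_{p}$ shows that $A_{f}(\ord_{p}) \leq 1/q_{p}$, so $B_{C} \geq \sum (1 - 1/q_{p})p$. Hence the divisor in (1) is $\QQ$-linearly equivalent to an effective one, which is the stated condition.

    It remains to prove that the condition is sufficient. Let $\cC$ be the orbifold curve over $C$ with stabilizer of order $q_{p}$ at each $p$. Its canonical bundle corresponds to $K_{C} + \sum (1 - 1/q_{p})p$. The divisor $D$ defines a line bundle $\cD$ on $\cC$ with $H^{0}(\cC, \cD^{m}) = H^{0}(C, \lfloor mD \rfloor)$, and all stabilizers act faithfully on $\cD$. Let $\cY \to \cC$ be the $\mu_{b}$-gerbe of $b$-th roots of $\cD$, and let $\cK$ be the tautological root. The group $\mu_{b}$ acts faithfully on $\cK$, so $\cK^{j}$ has no sections unless $b$ divides $j$. Hence
    $$ R \simeq \bigoplus_{j \geq 0} H^{0}(\cY, \cK^{j}). $$
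    The morphism $\cY \to \cC$ is \'etale, so our hypothesis says that $\cK \otimes \omega_{\cY}^{-1}$ has positive degree or is torsion. We distinguish the two cases of Theorem \ref{theo:uniformization}.

    Suppose that $\deg \omega_{\cC} \geq 0$. Take a finite \'etale cover of $\cC$ by a curve of positive genus. After a further \'etale cover, the degree of the pull-back of $\cD$ is divisible by $b$, so this pull-back has a $b$-th root. The root makes the curve a finite \'etale cover of $\cY$. Its Galois closure $\cY' \to \cY$ has trivial stabilizers. We apply Lemma \ref{lemm:stack} with $q = 1$, $r = 0$, $\cH = \cO$ and $\cA = \cK \otimes \omega_{\cY}^{-1}$.

    Suppose that $\deg \omega_{\cC} < 0$, and take a Galois cover $\cP(a, a') \to \cC$ with $a \geq a'$ coprime. The pull-back of $\cD$ is $\cO(k_{0})$, where $k_{0} > 0$ is prime to $aa'$ because the stabilizers act faithfully on it. Write $k_{0}/b = k/e$ in lowest terms, and put $\cY' = \cP(ae, a'e)$. This is a gerbe over $\cP(a, a')$, and $\cD$ pulls back to $\cO(k_{0}e) = \cO(k)^{b}$ on it. We get a proper \'etale morphism $\cY' \to \cY$ under which $\cK$ pulls back to $\cO(k)$. Since $k$ is prime to $aa'e$, this morphism is injective on stabilizers. So it is a finite \'etale cover, and it is Galois because $\cY'$ is simply connected.

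    We claim that some line bundle $\cH$ on $\cY$ pulls back to $\cO(\delta)$, where either $\delta = 1$, or $\delta = 2$, $a = a' = 1$ and $k$ is even. If $a = a' = 1$, then $\cK$ and $\omega_{\cY}$ pull back to $\cO(k)$ and $\cO(-2e)$, and we take $\delta = \gcd(k, 2e)$. If $a > a'$, then $\cP(a, a')$ has a unique point with stabilizer of order $a$. This point is fixed by the Galois group, so its divisor class $\cO(a')$ is pulled back from $\cC$. Thus $\cO(a'e)$ and $\cO(k)$ both come from $\cY$, and we take $\delta = 1$. This proves the claim.

    As $\delta$ divides $k$, the stabilizers of $\cY'$ act faithfully on $\cO(\delta)$. We put $q = ae$, $r = q + 1$ and $\cA = \cK \otimes \omega_{\cY}^{-1} \otimes \cH^{-r}$. The pull-back of $\cA$ to $\cY'$ is $\cO(l)$, where
    $$ l = k + ae + a'e - \delta(ae + 1) = \begin{cases} k + a'e - 1 & \text{if } \delta = 1, \\ k - 2 & \text{if } \delta = 2. \end{cases} $$
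    In both cases $l \geq 0$. Since the coarse space of $\cY$ is $\PP^{1}$, the bundles $\cA$ and $\cH$ are semi-ample, and Lemma \ref{lemm:stack} completes the proof.
\end{proof}

\begin{lemm} \label{lemm:stack}
    Let $\cY$ be a stack of dimension $n$ as in \S \ref{subsec:stacks}, with coarse space $Y$, and let $\cA$ and $\cH$ be semi-ample line bundles on $\cY$. Let $\cY' \to \cY$ be a finite \'etale Galois cover such that every stabilizer of $\cY'$ has order at most $q$ and acts faithfully on the pull-back of $\cH$. Let $r \geq 0$ be an integer, assume that $q = 1$ or $r \geq q + n$, and put
    $$ \cK = \omega_{\cY} \otimes \cA \otimes \cH^{r}. $$
    Then there is an algebraic fiber space $f \colon X \to Y$ such that $X$ has canonical singularities and
    $$ \bigoplus_{m \geq 0} H^{0}(X, mK_{X}) \simeq \bigoplus_{m \geq 0} H^{0}(\cY, \cK^{m}). $$
    In particular, the right hand side is a canonical ring. Moreover, $K_{X}$ is $\QQ$-linearly equivalent to the pull-back of the $\QQ$-divisor class on $Y$ determined by $\cK$.
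\end{lemm}

\begin{proof}
    Put $\cL_{0} = \cA$ and $\cL_{1} = \cdots = \cL_{r} = \cH$. Choose $N \geq 4$ such that every $\cL_{i}^{N}$ is globally generated, and choose general sections $h_{i}$ of $\cL_{i}^{N}$. By Bertini's theorem, their zero divisors are smooth or empty and meet transversally. In particular, at most $n$ of the $h_{i}$ vanish at any point. Consider
    $$ \cX_{i} = \{ P(y^{(i)}) = h_{i}w_{i}^{N} \} \subset \Proj_{\cY} \Sym\big( \cO^{\oplus N-1} \oplus \cL_{i}w_{i} \big). $$
    By adjunction, $\omega_{\cX_{i}/\cY}$ is the pull-back of $\cL_{i}$. The morphism $\cX_{i} \to \cY$ is smooth except where $y^{(i)} = 0$. Near that locus, $\cX_{i}$ has the affine equation $h_{i} = P(y^{(i)})$.

    Let $G$ be the Galois group of $\cY' \to \cY$. Choose an even integer $c$ which is at least the order of every stabilizer of $\cY$, and let $E$ be an elliptic curve. The group $G$ acts on $Z = (E^{G})^{c}$ by permuting the factors. It preserves the volume form because $c$ is even. Every nontrivial element has at least $c$ eigenvalues different from $1$ on the tangent space at each of its fixed points. We put $\cZ = [(\cY' \times Z)/G]$. This is smooth and projective over $\cY$, with trivial relative canonical bundle.

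    We now define
    $$ \cX = \cZ \times_{\cY} \cX_{0} \times_{\cY} \cdots \times_{\cY} \cX_{r}. $$
    It is smooth, by the local equations above and the transversality of the zero divisors of the $h_{i}$. It is flat and projective over $\cY$ with reduced connected fibers, and $\omega_{\cX}$ is the pull-back of $\cK$. Hence $H^{0}(\cX, \omega_{\cX}^{m}) = H^{0}(\cY, \cK^{m})$ for all $m$. Let $X$ be the coarse space of $\cX$. It is normal, and it is projective because a power of a relatively ample line bundle descends to it. The induced morphism $f \colon X \to Y$ is an algebraic fiber space.

    Let $\gamma \neq 1$ be an element of the stabilizer of a point $x \in \cX$, and let $o(\gamma)$ be its order. We claim that at least $o(\gamma)$ eigenvalues of $\gamma$ on $T_{x}\cX$ are different from $1$. We regard $\gamma$ as an element of the stabilizer of the image $t \in \cY$ of $x$. That stabilizer acts on the fiber of $\cZ$ through a homomorphism to $G$, whose kernel is a stabilizer of $\cY'$. If $\gamma$ is not in the kernel, then the factor $\cZ$ provides at least $c \geq o(\gamma)$ such eigenvalues.

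    If $\gamma$ is in the kernel, then $2 \leq o(\gamma) \leq q$ and $\gamma$ acts nontrivially on the fiber of $\cH$ at $t$. There are at least $r - n \geq q$ indices $i \geq 1$ with $h_{i}(t) \neq 0$. For such an index, the equation of $\cX_{i}$ gives $y^{(i)}(x) \neq 0$. Since $\gamma$ fixes the coordinates $y^{(i)}$ and multiplies $w_{i}$ by a scalar different from $1$, we must have $w_{i}(x) = 0$. The fiber of $\cX_{i}$ over $t$ is smooth, and $\gamma$ acts nontrivially on the direction normal to its smooth divisor $\{ w_{i} = 0 \}$. Each of these indices thus provides one eigenvalue different from $1$, which proves the claim.

    By the claim, the locus of points with nontrivial stabilizer has codimension at least two. So $\cX \to X$ is an isomorphism in codimension one, which gives the assertions on $K_{X}$ and on the pluricanonical sections. Moreover, each eigenvalue different from $1$ contributes at least $1/o(\gamma)$ to the age of $\gamma$, so every $\gamma \neq 1$ has age at least one. Therefore $X$ is canonical by the Reid-Tai criterion (\cite[(4.11)]{Rei87}).
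\end{proof}

\section{Proof of Theorem \ref{theo:gap}} \label{sec:gap}
The existence part follows from Lemma \ref{lemm:stack}, and the obstruction comes from the minimal model program.

\begin{proof}[Proof of Theorem \ref{theo:gap}]
    Suppose that $d = 0$ or $d \geq 1$. If $d$ is an integer, put $q = 1$. Otherwise $d > 1$, and we choose $q$ such that $qd$ is an integer and $qd \geq q + n$. We apply Lemma \ref{lemm:stack} with $\cY = \cY' = \cP(q, \ldots, q)$, $\cA = \cO$, $\cH = \cO(1)$ and $r = qd$. The coarse space is $\PP^{n}$ and $\cH$ corresponds to $\frac{1}{q}H$, so $\cK$ corresponds to $K_{\PP^{n}} + dH$.

    Conversely, let $f \colon X \to \PP^{n}$ be as in the statement, with $d < 1$. We have to show that $d = 0$. The preimage of a general hyperplane is again canonical (\cite[Lemma 5.17]{KM98}), and by adjunction it has the same $d$. So we may assume that $n = 1$. After a small modification, we may also assume that $X$ is $\QQ$-factorial. Let $F$ be a general fiber. It is canonical with $K_{F} \sim_{\QQ} 0$, and hence it is not uniruled. The pair $(X, F)$ is plt, and
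    $$ K_{X} \sim_{\QQ} (d - 2)F, \qquad K_{X} + F \sim_{\QQ} (d - 1)F. $$
    In particular, $K_{X}$ is not pseudo-effective. By \cite[Corollary 1.3.3]{BCHM10}, some $K_{X}$-MMP ends with a Mori fiber space $X' \to Z$. The two relations above persist along the program, so it is also a $(K_{X} + F)$-MMP, and the transform of $F$ is positive on every contracted ray. It follows that $F$ is not contracted, that its transform $F'$ is ample over $Z$, and that $(X', F')$ is plt.

    Let $T$ be a general fiber of $X' \to Z$. Then $(T, F'|_{T})$ is plt, $F'|_{T} \neq 0$, and $-(K_{T} + F'|_{T})$ is ample. If $\dim T \geq 2$, then adjunction shows that every component of $F'|_{T}$ underlies a log Fano pair of positive dimension, so it is uniruled. This would make $F'$ uniruled, which is impossible. Hence $T \simeq \PP^{1}$, and $T$ lies in the smooth locus of $X'$. From $0 < F' \cdot T < 2$ we get $F' \cdot T = 1$. Therefore
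    $$ -2 = K_{X'} \cdot T = (d - 2)\, F' \cdot T = d - 2, $$
    and $d = 0$.
\end{proof}

\begin{rema}
    Two refinements are not settled here. First, in Kodaira dimension at least two we characterize canonical rings only up to Veronese subrings. The proof of Theorem \ref{theo:exact} (1) relies on the uniformization of orbifold curves to control the stabilizers, and we have no substitute for it in higher dimensions. Second, the variety $X$ in Corollary \ref{coro:adjoint} is usually singular. We do not know which singularities of klt type occur on canonical models of smooth varieties whose canonical bundle is itself semi-ample.
\end{rema}

\end{document}
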